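# The sharp Hopf theorem for self-shrinkers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alencar, Silva Neto and Zhou proved that an immersed self-shrinking sphere in $\mathbb R^3$ is round if $|H||X^\top|\le\varphi|\Phi|$ with $\varphi\in L^p$, $p>2$. We find the exact threshold: it suffices that $\limsup_{t\to\infty}t^2\operatorname{Area}\{\varphi>t\}<1024\pi$, and Drugan's non-round sphere attains equality. In particular, the theorem is true for $p=2$ and false for every $p<2$. We also prove a version for properly immersed planes, with optimal constant $512\pi$, and a version for arbitrary weights and codimension.

## 1. Introduction

Let $X:\Sigma\to\mathbb R^3$ be a smooth immersion of a connected surface without boundary, with unit normal $N$. Put $A=dN$, $H=\operatorname{tr}A$ and $\Phi=A-\frac H2I$. We call $X$ a *$\lambda$-surface* if
$$H=\tfrac12\langle X,N\rangle+\lambda$$
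for a constant $\lambda$, and a *self-shrinker* if $\lambda=0$. On a self-shrinker, the tangential part of $X$ satisfies $|X^\top|^2=|X|^2-4H^2$.

### Known results

A self-shrinking sphere is round if it is mean convex (Huisken [Hu]) or embedded (Brendle [Br]). Non-round immersed spheres were found by Drugan [D], and non-flat immersed planes by Drugan and Kleene [DK]. To my knowledge, the best Hopf-type theorem for immersed self-shrinkers is the following.

**Theorem** (Alencar, Silva Neto and Zhou [ASZ, Theorem 1.2]). *An immersed self-shrinking sphere is round if*
$$(|X|^2-4H^2)H^2\le\varphi^2G(|\Phi|)^2,\tag{1}$$
*where $\varphi\in L^p$ for some $p>2$, and $G\ge0$ is locally integrable with $\limsup_{t\to0^+}G(t)/t<\infty$.*

That paper also treats $\lambda$-surfaces and radial weights, and shows that Drugan's sphere violates the hypothesis. The restriction $p>2$ also appears in the theorem of Eschenburg and Tribuzy [ET] on the inequality $|\nabla H|\le\varphi|\Phi|$.

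Among recent results, Alencar and Rosenberg [AR] treat homogeneous spaces with a continuous coefficient, following [ACT]. Chen and Gao [CG] treat a class of weights that excludes the Gaussian one. Catino, Roncoroni and Vezzoni [CRV] give different integral conditions, which force the umbilic set to have positive area. The similarity principle and unique continuation for $\bar\partial$ are known for $L^2$ coefficients [BBC, PZ]. The thresholds below lie beyond $L^2$, and we do not use those results.

### New results

For a measurable function $\varphi:\Sigma\to[0,\infty)$, define
$$[\varphi]=\sup_{K\text{ compact}}\ \limsup_{t\to\infty}\ t^2\operatorname{Area}\big(K\cap\{\varphi>t\}\big).$$
This quantity has the following elementary properties.

- If $\varphi\in L^2_{\rm loc}$, then $[\varphi]=0$.
- If $[\varphi]<\infty$, then $\varphi\in L^p_{\rm loc}$ for every $p<2$.
- $[c\varphi+C]=c^2[\varphi]$ for constants $c>0$ and $C\ge0$.
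- A singularity asymptotic to $c/\operatorname{dist}(\cdot,p)$ contributes $\pi c^2$.

We study the inequality
$$|H|\,|X^\top|\le\varphi\,|\Phi|.\tag{2}$$

**Theorem A.** *Let $X:\Sigma\to\mathbb R^3$ be a properly immersed, simply connected self-shrinker or $\lambda$-surface. If $\Sigma$ is noncompact, assume that $X^\top\neq0$ outside a compact set. Let $\chi\in\{1,2\}$ be the Euler characteristic of $\Sigma$. Suppose that a measurable $\varphi:\Sigma\to[0,\infty)$ satisfies one of the following.*

*(i) Inequality (2) holds at every point, and $[\varphi]<512\pi\chi$.*

*(ii) Inequality (2) holds almost everywhere, and $[\varphi]<256\pi\chi$.*

*(iii) $\Sigma$ is a sphere, (2) holds almost everywhere, and $\varphi\in L^2_{\rm loc}(\Sigma\setminus\{p_0\})$ for some point $p_0$.*

*Then $X(\Sigma)$ is a round sphere or a plane. If $\lambda=0$, it is the sphere of radius $2$ about the origin or a plane through the origin.*

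The condition at infinity holds, for example, whenever $H$ is bounded. In (iii), no bound on $\varphi$ is required as one approaches $p_0$.

Define
$$W=\frac{|H||X^\top|}{|\Phi|}\ \text{ where }\Phi\ne0,\qquad W=0\ \text{ at umbilics}.$$
On a sphere, (1) gives $W\le C\varphi+C$. By analyticity, the umbilic set has measure zero unless the sphere is round. So (ii), applied to $W$, contains the theorem of [ASZ] for every admissible $G$, and extends it to $p=2$ and beyond.

**Theorem B.** *The constant in Theorem A(i) is optimal for both values of $\chi$.*

*(a) Drugan's sphere has exactly two umbilics, and $[W]=1024\pi$.*

*(b) There is a non-flat, properly immersed self-shrinking plane, with $X^\top\ne0$ outside a compact set, that has exactly one umbilic and $[W]=512\pi$.*

*In both cases (2) holds at every point with $\varphi=W$. In particular, the theorem of [ASZ] is false for every $p<2$.*

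The compact case has a counterpart that needs no equation. Let $\nu$ be a unit normal field of a surface in $\mathbb R^n$ that is parallel in the normal bundle. Put $A^\nu=d\nu$, $H^\nu=\operatorname{tr}A^\nu$ and $\Phi^\nu=A^\nu-\frac12H^\nu I$.

**Theorem C.** *Let $X:S^2\to\mathbb R^n$ be a smooth immersion with a parallel unit normal $\nu$, and let $\varphi:S^2\to[0,\infty)$ be measurable. Suppose that $|\nabla H^\nu|\le\varphi|\Phi^\nu|$ holds either*

- *at every point, with $[\varphi]<64\pi$, or*
- *almost everywhere on $\{\Phi^\nu\neq0\}$, with $[\varphi]<32\pi$.*

*Then $\Phi^\nu\equiv0$, and $X(S^2)$ lies in a round hypersphere or a hyperplane. Both constants are optimal in $\mathbb R^3$.*

This sharpens [ET]. In Section 5 we deduce from it the rigidity statement of [ASZ, Theorem 3.1] under these weaker hypotheses, for weights that need not be radial.

I do not know whether the constant in A(ii) is optimal among self-shrinkers, or whether the condition at infinity can be dropped.

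We use Hopf's index argument [Ho] and the weighted Hopf differential of [ASZ]. The additional ingredients are the function $He^{-|X|^2/8}$, which controls the index at degenerate umbilics and at infinity, and a quantitative argument principle (Lemma 5).

## 2. Umbilics of $\lambda$-surfaces

In Sections 2 and 3, $X$ is a $\lambda$-surface that is not totally umbilical. Let $z$ be a conformal coordinate, with metric $\alpha|dz|^2$. By elliptic regularity, $X$ is real analytic in this coordinate. Put
$$q=\tfrac12|X|^2,\qquad\sigma=\langle X,N\rangle,\qquad P=\langle N_z,X_z\rangle.$$
Then $\nabla q=X^\top$ and $|\Phi|=2\sqrt2\,|P|/\alpha$. The structure equations are
$$X_{zz}=\frac{\alpha_z}{\alpha}X_z-PN,\quad X_{z\bar z}=-\frac{\alpha H}4N,\quad N_z=\frac H2X_z+\frac{2P}\alpha X_{\bar z},\quad P_{\bar z}=\frac\alpha4H_z.$$
They give
$$q_{zz}=\frac{\alpha_z}\alpha q_z-\sigma P,\qquad q_{z\bar z}=\frac\alpha4(2-\sigma H),\qquad H_z=\frac{\sigma_z}2=\frac H4q_z+\frac P\alpha q_{\bar z}.\tag{3}$$
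Hence $Q=e^{-q/4}P$ and the real function $u=e^{-q/4}H$ satisfy
$$Q_{\bar z}=\frac\alpha{16}\,u\,q_z,\qquad u_z=\frac1\alpha\,Q\,q_{\bar z}.\tag{4}$$
Since $|X^\top|=2|q_z|/\sqrt\alpha$, away from umbilics we have
$$W=\frac{8\sqrt2}{\sqrt\alpha}\,\frac{|Q_{\bar z}|}{|Q|}.\tag{5}$$

The index of an isolated umbilic $p$ is $\iota(p)=-\frac12\operatorname{wind}(Q)$, computed on a small circle about $p$. The complex numbers $u_{\bar z}$ and $q_{\bar z}$ represent positive multiples of $\nabla u$ and $\nabla q$. Conjugating the second equation of (4) shows that, on any closed curve where $Q$ and $\nabla q$ do not vanish,
$$-\operatorname{wind}(Q)=\operatorname{wind}(\nabla u)+\operatorname{wind}(\nabla q).\tag{6}$$

Call an umbilic *essential* unless it is isolated and has negative index.

**Proposition 1.** *Let $p$ be an essential umbilic. Set $m=1$ if $X^\top(p)\ne0$, and $m=2$ otherwise. Then $H(p)\neq0$, and every neighbourhood $U$ of $p$ satisfies*
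$$\liminf_{t\to\infty}t^2\operatorname{Area}(U\cap\{W>t\})\ge128\pi m^2.\tag{7}$$
*If $p$ is isolated, then $\iota(p)\le m/2$.*

*Proof.* Take $z(p)=0$ and $\alpha(0)=1$. By analyticity, $Q$ vanishes at $0$ to a finite order $n\ge1$. If its leading Taylor term is a multiple of $z^n$, then $p$ is isolated with index $-n/2$, so it is not essential. We use this to exclude two cases.

First suppose $H(p)=0$. By (4), $u_z=O(|z|^n)$, so $u=O(|z|^{n+1})$. Then $Q_{\bar z}=O(|z|^{n+1})$, and the leading term of $Q$ is holomorphic. Thus $H(p)\neq0$.

Next suppose $\nabla q(p)=0$ and $(\sigma H)(p)=2$. The function $q$ is not constant, so $q-q(p)$ vanishes to a finite order $l\ge2$. By (3), $\sigma_z$ and $H_z$ are $O(|z|^{l-1})$, and hence $q_{z\bar z}=O(|z|^l)$. The leading term of $q-q(p)$ is therefore $cz^l+\bar c\bar z^l$ with $c\ne0$. The first equation of (3) gives
$$\sigma P=-l(l-1)c\,z^{l-2}+O(|z|^{l-1}).$$
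As $\sigma(p)\neq0$, the leading term of $Q$ is again holomorphic, so this case is excluded too.

We claim that
$$Q=c(\bar z^m+az^m)+O(|z|^{m+1}),\qquad c\neq0,\quad|a|\le1.\tag{8}$$
If $m=1$, then $Q_{\bar z}(0)\ne0$ by (4), which gives the expansion. If $m=2$, then (3) gives $q_{zz}(0)=0$ and $q_{z\bar z}(0)\ne0$. Thus $Q_{\bar z}=2c\bar z+O(|z|^2)$ with $c\neq0$, and
$$Q=c_1z+c(\bar z^2+az^2)+O(|z|^3).$$
Here $c_1=0$ because $p$ is essential. In both cases $|a|>1$ would make $p$ isolated with index $-m/2$. This proves (8).

By (5) and (8), for almost every $\zeta=|\zeta|e^{i\vartheta}$,
$$\lim_{t\to\infty}\frac{W(\zeta/t)}t=\frac{8\sqrt2\,m}{|\zeta|\,|1+ae^{2im\vartheta}|}.$$
By Fatou's lemma, the left side of (7) is at least
$$\frac12\int_0^{2\pi}\frac{128m^2\,d\vartheta}{|1+ae^{2im\vartheta}|^2}=\frac{128\pi m^2}{1-|a|^2},$$
which is read as $+\infty$ if $|a|=1$. This proves (7).

Finally, let $p$ be isolated. On a small circle, $\operatorname{wind}(\nabla q)=m-1$. By (4), $p$ is an isolated critical point of $u$. The gradient of an analytic function of two variables has index $1-j\le1$ at such a point, where $2j$ is the number of half-branches of the level set. So (6) gives $2\iota(p)\le m$. ∎

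## 3. Proof of Theorem A

**Lemma 2.** *Let $\Sigma$ be simply connected and properly immersed, with $X^\top\ne0$ outside a compact set. If all umbilics are isolated, then some finite set of umbilics has total index at least $\chi$.*

*Proof.* For a sphere this is the Poincaré–Hopf theorem. Otherwise $\Sigma$ is diffeomorphic to a plane and has a global conformal coordinate.

Choose $R$ larger than all critical values of the proper function $q$, such that $\{q=R\}$ contains no umbilic. The gradient flow of $q$ shows that $D=\{q\le R\}$ is a deformation retract of $\Sigma$. So $D$ is a closed disc, and $\operatorname{wind}(\nabla q)=1$ along $\partial D$. Let $w$ be the winding number of $\nabla u$ along $\partial D$. By (6),
$$2\sum_{p\in D}\iota(p)=w+1.\tag{9}$$
Outside $D$, equations (4) and (6) show that the critical points of $u$ are exactly the umbilics, and that $\nabla u$ has index $2\iota(p)$ at each of them. Moreover, $u\to0$ at infinity, because
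$$|u|\le\big(\tfrac12|X|+|\lambda|\big)e^{-|X|^2/8}.$$

Perturb $u$ on a compact subset of the interior of $D$ to obtain a function $v$ whose critical points in $D$ are nondegenerate and have nonzero values. Choose $0<\varepsilon<\max|v|$ such that $\pm\varepsilon$ are regular values and $|v|>\varepsilon$ at every critical point in $D$.

The set $\{|v|\ge\varepsilon\}$ is a nonempty compact surface with boundary. Adding the relatively compact components of its complement gives a disjoint union $E$ of $n\ge1$ closed discs. The field $\nabla v$ is transverse to each boundary circle, so its total index in $E$ is $n$. Since $E$ contains every critical point of $v$ in $D$,
$$n=w+2\sum_{p\in E\setminus D}\iota(p).$$
With (9), this gives $\sum_{p\in D\cup E}\iota(p)=(n+1)/2\ge1$. ∎

*Proof of Theorem A.* Suppose that $X$ is not totally umbilical. Each hypothesis implies $W\le\varphi$ almost everywhere.

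The umbilic set is real analytic. If it has a non-isolated point, then by the curve selection lemma it contains a compact arc. Every point of this arc is essential, so (7) contradicts each of (i)–(iii). Hence all umbilics are isolated.

In the finite set given by Lemma 2, let $n_m$ be the number of essential umbilics with a given value of $m$. Proposition 1 yields
$$\tfrac12n_1+n_2\ge\chi,\qquad[\varphi]\ge128\pi(n_1+4n_2).$$
Thus $[\varphi]\ge256\pi\chi$, which contradicts (ii).

Under (i), $HX^\top$ vanishes at every umbilic, so $n_1=0$. Then $[\varphi]\ge512\pi\chi$, a contradiction.

Under (iii), $\chi=2$, so there are at least two essential umbilics. One of them differs from $p_0$, and by (7), $\varphi$ is not square integrable near it.

Therefore $X$ is totally umbilical. Being proper, it has a whole round sphere or plane as its image. For $\lambda=0$, the equation gives the stated position and radius. ∎

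## 4. Proof of Theorem B

### Profile curves

Let $\Gamma_b(s)=(r(s),y(s))$ be the profile curve of the rotational self-shrinker that leaves the axis $r=0$ perpendicularly at height $b$. We parametrize it by arclength and continue it as long as $r>0$. Write
$$r'=\cos\theta,\quad y'=-\sin\theta,\quad\theta(0)=0,\quad N=(\sin\theta,\cos\theta).$$
The principal curvatures are $k=\theta'$ and $\kappa=\sin\theta/r$. Put
$$\rho=|X|,\qquad\sigma=r\sin\theta+y\cos\theta,\qquad\tau=q'=r\cos\theta-y\sin\theta.$$
Then $|X^\top|=|\tau|$, and
$$k+\kappa=\frac\sigma2,\qquad\sigma'=k\tau,\qquad\tau'=1-k\sigma,\qquad\kappa'=\frac{(k-\kappa)\cos\theta}r.\tag{10}$$
Direct differentiation gives
$$\big(r^2e^{-\rho^2/4}(k-\kappa)\big)'=\tfrac12\,re^{-\rho^2/4}\,\tau\sin\theta,\tag{11}$$
$$\big(re^{-\rho^2/4}\sin\theta\big)'=\tfrac12\,rye^{-\rho^2/4},\tag{12}$$
$$\mathcal E'=\frac{e^{-\rho^2/4}\,\tau^2y}{\rho r},\qquad\text{where }\mathcal E=\rho\sigma e^{-\rho^2/4}.\tag{13}$$

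Let $0<b<2$. At the pole, $k=\kappa=b/4$, $\tau=0$ and $\tau'=\beta:=1-b^2/4>0$. Integrating (11) gives $k-\kappa\sim b\beta s^2/32$, while $|H||X^\top|\sim b\beta s/2$. Since $|\Phi|=|k-\kappa|/\sqrt2$,
$$W\sim\frac{16\sqrt2}{s}\qquad(s\to0).\tag{14}$$
(The coefficient in [ASZ, §4] differs because of a sign slip in the Taylor expansion there.)

So each such pole contributes exactly $512\pi$ to $[W]$, and (2) holds there because $X^\top=0$. It remains to show that our examples have no other umbilics.

Say that $\Gamma_b$ *turns through $\omega$* if $\theta(s)=\omega$ for some $s$, with $r>0$ and $k>0$ on $(0,s]$. We use the following facts from Drugan's construction [D], restated in this notation.

**(D1)** The functions $r,y,\theta$ depend continuously on $b\in\mathbb R$, uniformly on compact parameter intervals. For $b>0$, the curve $\Gamma_b$ turns through $\pi/2$. For $0<b<2$, it has $y<0$ at $\theta=\pi/2$.

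**(D2)** There is $b_0\in(0,2)$ such that $\Gamma_b$ turns through $\pi$ for all $b\in(0,b_0]$. The curve $\Gamma_{b_0}$ turns through $3\pi/2$ and has $y=0$ at $\theta=3\pi/2$. Drugan's sphere is generated by this arc and its reflection in $y=0$.

In Drugan's terms, turning through $\pi$ means that the second branch has a horizontal tangent, in which case he shows that it is strictly convex. Note that $\Gamma_0$ is a horizontal ray and $\Gamma_2$ is a semicircle. By (D1), turning through a given angle is an open condition on $b>0$.

**Lemma 3.** *Let $0<b_*<2$, and suppose that $\Gamma_b$ turns through $\pi$ for all $b\in(0,b_*]$. Then $k>\kappa$ on the arc $0<\theta\le\pi$ of $\Gamma_{b_*}$.*

*Proof.* For $b\in(0,b_*]$ we count the zeros of $\tau$ on the arc $0<\theta\le\pi$. On this arc $\sigma=2(k+\kappa)>0$. At a zero of $\tau$ we therefore have $(r,y)=\rho N$, and
$$\kappa=\frac1\rho,\qquad k=\frac\rho2-\frac1\rho,\qquad\tau'=2-\frac{\rho^2}2.$$
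Since $k>0$, we get $\rho>\sqrt2$. Also $\rho\ne2$, since otherwise ODE uniqueness would give $\Gamma_b=\Gamma_2$. Thus all zeros are simple.

We have $\tau>0$ for small $s$, and $\tau=-r<0$ at $\theta=\pi$. The first zero has $\tau'<0$, so $\rho>2$ and $s>2-b_*$ there. Hence the number of zeros is locally constant in $b$, and so it is constant on $(0,b_*]$.

We show that this number is one. Choose $b<1$ so small that $\theta<\pi/4$ on $[0,4]$. Then $r(4)>2\sqrt2$. A second zero of $\tau$ would have $\tau'>0$, and so
$$\sqrt2<\rho<2,\qquad\mathcal E=\rho^2e^{-\rho^2/4}>2e^{-1/2}.$$

If $\theta\le\pi/2$ at this zero, then $r<2$ forces $s<4$. Hence $y=\rho\cos\theta>1>b$, which is impossible because $y$ decreases.

If $\theta>\pi/2$, we use that $y<0$ for $\pi/2\le\theta\le\pi$. By (13), $\mathcal E$ is nonincreasing there. At $\theta=\pi/2$ we have $\rho^2>8$, so
$$\mathcal E\le\rho^2e^{-\rho^2/4}<8e^{-2}<2e^{-1/2}.$$
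This is again a contradiction.

Thus on $\Gamma_{b_*}$ the function $\tau$ changes sign exactly once on the arc. By (11), $r^2e^{-\rho^2/4}(k-\kappa)$ first increases from $0$ and then decreases to its value at $\theta=\pi$. That value is positive, since $\kappa=0<k$ there. ∎

*Proof of Theorem B(a).* Apply Lemma 3 with $b_*=b_0$. On the remaining arc $\pi\le\theta\le3\pi/2$ we have $\kappa\le0<k$. By reflection, the two poles are the only umbilics. So $W$ is continuous elsewhere, and (14) gives $[W]=1024\pi$. ∎

### The plane

Rotational self-shrinking planes were first constructed in [DK]. We need one with a locally convex profile, so we include a shooting argument.

By symmetry, $\Gamma_{b_0}$ turns through $2\pi$. Let $b_1\in(b_0,2]$ be the largest number such that $\Gamma_b$ turns through $2\pi$ for all $b\in[b_0,b_1)$.

**Lemma 4.** *We have $b_1<2$. The curve $\Gamma_{b_1}$ is defined for all $s\ge0$ and has $k>0$. Its angle $\theta$ increases to a limit $\theta_\infty\in[3\pi/2,2\pi]$.*

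*Proof.* **Step 1: $b_1<2$.** Suppose $b_1=2$ and let $b\uparrow2$. Let $(r_b,y_b)$ be the point where $\theta=\pi$. For small fixed $\delta>0$, the point where $\theta=\pi-\delta$ tends to $(2\sin\delta,-2\cos\delta)$. From there until $\theta=\pi$, the radius decreases and $|dy/dr|\le\tan\delta$. Hence $(r_b,y_b)\to(0,-2)$.

At $\theta=2\pi$ we have $y=2k>0$. So the arc $\pi<\theta<2\pi$ is a convex graph $r=f(y)$ over an interval containing $(y_b,0]$, and
$$0<\frac{f''}{1+f'^2}=\frac1f-\frac f2+\frac{yf'}2.$$
At $y=-\frac12$ this gives $ff'<4$. If $f'(-1)>0$, convexity gives $(ff')(-\frac12)\ge\frac12f'(-1)^2$. It follows that $f'<3$ on $(y_b,-1]$. On this interval $f$ is therefore bounded, and
$$f''\ge\frac1f-C,\tag{15}$$
with constants independent of $b$.

If $f'(-1)>0$, multiply (15) by $f'$ and integrate from the minimum point of $f$ to $-1$. This bounds $\log(f(-1)/\min f)$, so $f(-1)\le C'r_b$. If $f'(-1)\le0$, then $f(-1)\le r_b$. In either case, convexity shows that $f\to0$ uniformly on $[-\frac32,-1]$. But (15) then gives $f''\to\infty$ uniformly on this interval, which is impossible.

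**Step 2: convexity.** By Step 1 and openness, $\Gamma_{b_1}$ does not turn through $2\pi$. Let $[0,L)$ be its maximal interval. By continuity in $b$, we have $k\ge0$ as long as $\theta<2\pi$.

The curvature $k$ cannot vanish at a horizontal or vertical tangent. Otherwise ODE uniqueness would make the curve the line $y=0$ or the line $r=\sqrt2$. At any other zero, (10) gives $k'=\sin\theta\cos\theta/r^2\ne0$, so $k$ would change sign. Thus $k>0$ up to and including any first point with $\theta=2\pi$. Such a point therefore does not exist. So $k>0$ on $[0,L)$, and $\theta$ increases to some $\theta_\infty\in(\pi/2,2\pi]$.

**Step 3: $L=\infty$.** Suppose $L<\infty$. Then $r\to0$, and $r$ is decreasing near $L$. Integrating (12) over $[s,L)$ gives $|\sin\theta(s)|\le C(L-s)$, so $\theta_\infty=\pi$.

The curve then generates a closed convex $C^1$ surface. Near its second pole, this surface is a $C^1$ weak solution of the graphical shrinker equation, and hence is smooth. By Huisken's theorem [Hu] it is the sphere of radius $2$, which contradicts $b_1<2$.

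So $L=\infty$. Since $r$ stays positive, $\cos\theta_\infty\ge0$, and thus $\theta_\infty\ge3\pi/2$. ∎

*Proof of Theorem B(b).* Since $\theta$ converges, $\rho/s\to1$ and $\tau/s\to1$. So $\Gamma_{b_1}$ generates a properly immersed plane with $X^\top\ne0$ outside a compact set. Lemma 3 applies with $b_*=b_1$, and $\kappa\le0<k$ for $\pi\le\theta<2\pi$. The pole is therefore the only umbilic, and (14) gives $[W]=512\pi$. ∎

## 5. Arbitrary surfaces and weights

The next lemma takes the place of the local factorization theorem [ASZ, Theorem 1.1]. It does not require zeros to be isolated or of finite order.

**Lemma 5.** *Let $h\in C^2(\mathbb C,\mathbb C)$, and let $D$ be a closed disc with a smooth metric $\alpha|dz|^2$. Suppose that $h\ne0$ on $\partial D$, with winding number $-d<0$. On $D$, put $V=\alpha^{-1/2}|h_{\bar z}/h|$ where $h\neq0$, and $V=0$ elsewhere. Then $[V]\ge\pi d$. If $h_{\bar z}=0$ at every zero of $h$, then $[V]\ge2\pi d$.*

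*Proof.* Let $j=1$ in the first case and $j=2$ in the second. Put $\ell=|h_{\bar z}|-|h_z|$. The Jacobian $J=|h_z|^2-|h_{\bar z}|^2$ is negative exactly where $\ell>0$, and there $\ell$ is the least singular value of $dh$. We claim that
$$\ell\le C|h|^{1-1/j}\qquad\text{on }D\cap\{\ell>0\}.\tag{16}$$
For $j=1$ this is clear.

For $j=2$, let $\Lambda$ bound both $\|dh\|$ and the Lipschitz constant of $dh$ on the $1$-neighbourhood of $D$. Suppose that $x\in D$ satisfies $\ell_0:=\ell(x)>0$ and $|h(x)|\le\ell_0^2/(4\Lambda)$. On the disc $|z-x|\le\ell_0/(2\Lambda)$ we have $\|dh(z)-dh(x)\|\le\ell_0/2$. So the map
$$z\mapsto z-dh(x)^{-1}h(z)$$
is a $\frac12$-contraction of that disc into itself. Its fixed point is a zero of $h$ at which $|h_{\bar z}|\ge\ell_0/2$, contrary to the assumption. This proves (16).

Let $\delta=\min_{\partial D}|h|$. By degree theory, each regular value $w$ with $|w|<\delta$ has at least $d$ preimages in $D$ at which $J<0$. For $S_\varepsilon=D\cap\{J<0,\ \varepsilon<|h|<\delta\}$, the area formula gives
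$$\int_{S_\varepsilon}\frac{|J|}{|h|^2}\,dx\,dy\ge2\pi d\log\frac\delta\varepsilon.$$
On $S_\varepsilon$ we have $|J|\le\min(|h_{\bar z}|^2,\,2\ell|h_{\bar z}|)$. By (16),
$$\frac{|J|}{\alpha|h|^2}\le\min(V^2,TV),\qquad T=C'\varepsilon^{-1/j}.$$
Hence, as $T\to\infty$,
$$\int_D\min(V^2,TV)\,dA\ge2\pi jd\log T-O(1).$$
On the other hand, let $\mu(t)=\operatorname{Area}\{V>t\}$. For any $M>[V]$, the same integral equals
$$\int_0^T2t\mu(t)\,dt+T\int_T^\infty\mu(t)\,dt\le2M\log T+O(1).$$
Therefore $M\ge\pi jd$. ∎

*Proof of Theorem C.* Suppose $\Phi^\nu\not\equiv0$. Identify the surface conformally with $\mathbb C\cup\{\infty\}$ so that $\Phi^\nu(\infty)\ne0$. Then $P=\langle\nu_z,X_z\rangle$ is asymptotic to $cz^{-4}$ with $c\neq0$, so it has winding number $-4$ on a large circle.

Since $\nu$ is parallel, the Codazzi equation reads $P_{\bar z}=\frac\alpha4H^\nu_z$. For $h=P$, this gives $|\nabla H^\nu|/|\Phi^\nu|=2\sqrt2\,V$ wherever $P\ne0$. Lemma 5 with $d=4$ yields $[\varphi]\ge32\pi$. If the inequality holds at every point, then $P_{\bar z}=0$ at every zero of $P$, and so $[\varphi]\ge64\pi$. In either case we have a contradiction.

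Thus $\Phi^\nu\equiv0$, and $H^\nu$ is constant by Codazzi. Then $\nu-\frac12H^\nu X$ is constant, so the image lies in a hypersphere or a hyperplane.

To see that $64\pi$ is optimal, note that on a self-shrinker (3) says
$$\nabla H=\tfrac14HX^\top+\tfrac12\Phi X^\top.$$
On Drugan's sphere, the inequality therefore holds everywhere with $\varphi=W/4+C$, and $[\varphi]=64\pi$.

To see that $32\pi$ is optimal, take an ellipsoid with three distinct axes. It has four umbilics. In suitable Euclidean coordinates centred at any one of them, its equation is
$$x_3=a|x|^2+cx_1x_3+ex_3^2,\qquad x=(x_1,x_2).$$
Here $a\ne0$, and $c\ne0$ because the ellipsoid is not rotational. So $x_3=a|x|^2+ac\,x_1|x|^2+O(|x|^4)$. It follows that $|\nabla H|\to8|ac|$ and $|\Phi|\sim2\sqrt2\,|ac|\,|x|$ as $x\to0$. Each umbilic thus contributes $8\pi$ to $[\,|\nabla H|/|\Phi|\,]$, for a total of $32\pi$. ∎

**Corollary 6.** *Let $X$ and $\nu$ be as in Theorem C, and let $f\in C^2(\mathbb R^n)$ be any weight. Suppose that the weighted mean curvature vector $\mathbf H_f=\mathbf H+(Df)^\perp$ has constant $\nu$-component. Put*
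$$Z=(D^2f\,\nu)^\top+\tfrac12H^\nu(Df)^\top.$$
*Then the rigidity statement of Theorem C holds with $|Z|$ in place of $|\nabla H^\nu|$.*

*Proof.* The function $H^\nu-\langle Df,\nu\rangle$ is constant, so $\nabla H^\nu=Z+\Phi^\nu(Df)^\top$. Apply Theorem C to $\varphi+\max_{X(S^2)}|Df|$. ∎

For $f=F(|X|^2)$ we have
$$|Z|=\big|F'\langle\mathbf H_f,\nu\rangle-2(2F''+F'^2)\langle X,\nu\rangle\big|\,|X^\top|,$$
which is exactly the quantity in [ASZ, Theorem 3.1]. For the Gaussian weight, $Z=\frac14H^\nu X^\top$. So, given a parallel unit normal, the threshold $1024\pi$ applies in every codimension.
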